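\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{fullpage}

\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\ev}{ev}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\cL}{\mathcal L}
\newcommand{\y}{\mathbf y}

\title{The Matrix Ansatz, Askey--Wilson Moments, and Semistandard Tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Askey--Wilson moments, suitably normalized, enumerate semistandard tableaux of
staircase shape, and that they are Schur positive in four parameters. The same holds, with any even
number of parameters, for Gustafson's multivariate integral. With three parameters we obtain a
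$q$-analogue of the Dumont--Foata polynomials in which no parameter has to be specialized, and a
model for these polynomials in which the threefold symmetry is visible.
\end{abstract}

\maketitle

\section{Introduction}

This article introduces a family of semistandard tableaux and identifies the moments that they
enumerate. The tableaux depend on a number $m$ of letters, and their generating function is a product
of commuting matrices, one for each letter. This has several consequences:
\begin{itemize}
\item three letters give a positive and symmetric formula for the $q$-analogue of the Dumont--Foata
polynomials that was proposed by Corteel, Josuat-Verg\`es and Williams \cite{CJW11};
\item four letters give such a formula for the moments of the Askey--Wilson polynomials;
\item for any number of letters the generating function is Schur positive, and its symmetry is
realized by explicit involutions.
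\end{itemize}

\subsection{The Matrix Ansatz and Genocchi numbers}

The polynomials of Dumont and Foata \cite{DuFo76} are given by $f_1=1$ and
\begin{equation}\label{df}
f_{n+1}(a,b,c)=(a+b)(a+c)f_n(a+1,b,c)-a^2f_n(a,b,c).
\end{equation}
They are symmetric in $a,b,c$, and at $a=b=c=1$ they give the Genocchi numbers $1,3,17,155,\dots$.
Moreover $f_{n+1}$ is the $n$th moment of the continuous dual Hahn polynomials \cite{Zen96,GeZe21}.

In \cite[Section 4]{CJW11}, the Matrix Ansatz is used to prove that $f_{n+1}$ counts staircase
alternative tableaux. The authors then consider the rescaled $n$th moment of the continuous dual
$q$-Hahn polynomials, which we call $G_n(a,b,c;q)$. It is a symmetric $q$-analogue of $f_{n+1}$, but
it has negative terms: for instance $G_1=ab+bc+ca-(1-q)abc$. Their last theorem interprets $G_n$
by permutation tableaux, under the hypothesis that one of $a,b,c$ equals $1$.

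Two questions are left by this work. One is to remove the hypothesis. The other is to see the whole
symmetry on the combinatorial objects. It can be read off from the continued fraction, but
alternative tableaux only display the exchange of two variables. The same is true of Viennot's model
\cite{Vie81}, and of the later extension to six variables by Josuat-Verg\`es \cite{Jos10}. We answer
both questions, for any number of parameters.

\subsection{Genocchi tableaux}

Young diagrams are drawn in the English way.

\begin{definition}
A \emph{Genocchi tableau} of size $n$ on $m$ letters is a filling of the staircase $(n,n-1,\dots,1)$
with integers at most $m$, such that:
\begin{itemize}
\item rows are weakly increasing and columns are strictly increasing, and
\item the entries in the column of length $k$ are at least $2-k$.
\end{itemize}
A cell is \emph{even} or \emph{odd} according to the parity of its entry plus the number of cells
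below it.
\end{definition}

Let $w_1,\dots,w_m$ be variables, and put $w_t=0$ for $t\le0$. A cell with entry $t$ has weight
$1+w_t$ if it is odd, and $q+w_t$ if it is even. The weight of a tableau is the product of the weights
of its cells. For example,
\[
\begin{array}{ccc}0&0&2\\1&2&\\3&&\end{array}
\qquad\text{has weight}\qquad q\,(q+w_1)(q+w_2)^2(1+w_3).
\]
We write $F_n(w_1,\dots,w_m;q)$ for the total weight of the Genocchi tableaux of size $n$ on $m$
letters.

To expand the weights, we \emph{mark} an arbitrary subset of the positive entries. For a marked
tableau $T$, let $\lambda_t(T)$ be the number of marked $t$'s, and let $\ev(T)$ be the number of
unmarked even cells. Then $F_n=\sum_T q^{\ev(T)}\prod_t w_t^{\lambda_t(T)}$. We call $T$ a
\emph{lattice} tableau if, for all $p$ and all $t\ge1$, its $p$ rightmost columns contain at least as
many marked $t$'s as marked $(t+1)$'s. In this case $\lambda(T)=(\lambda_1(T),\dots,\lambda_m(T))$ is a
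partition.

\subsection{Genocchi tableaux and Askey--Wilson moments}

Let $(z;q)_n=\prod_{i=0}^{n-1}(1-zq^i)$. A symbol such as $(z^{\pm1};q)_\infty$ stands for the product
over all choices of signs. We rely on the following evaluation, whose case $r=1$ is the Askey--Wilson
integral.

\begin{theorem}\cite{Gus94}\label{gus}
Let $m=2r+2$, $0<q<1$, $|A_1|,\dots,|A_m|<1$, and $\Pi=A_1\cdots A_m$. Then
\[
\int_{|z_1|=\dots=|z_r|=1}\ \prod_{k<l}(z_k^{\pm1}z_l^{\pm1};q)_\infty
\prod_{k=1}^r\frac{(z_k^{\pm2};q)_\infty}{\prod_{j=1}^m(A_jz_k^{\pm1};q)_\infty}\,
\frac{dz_k}{2\pi i z_k}
=\frac{2^r\,r!\,(\Pi;q)_\infty}{(q;q)_\infty^r\prod_{i<j}(A_iA_j;q)_\infty}.
\]
\end{theorem}

Let $\cL_A$ denote integration against this weight, normalized by $\cL_A(1)=1$, and let
\[
X=\prod_{k=1}^r\frac{2-z_k-z_k^{-1}}{(1-q)^2}.
\]
For $r=1$, the numbers $\cL_A(X^n)$ are the Askey--Wilson moments, taken about an endpoint of the
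interval of orthogonality. Our main results are the next two theorems.

\begin{theorem}\label{main}
In the setting of Theorem \ref{gus}, let $w_j=(A_j-q)/(1-A_j)$. Then for all $n\ge0$,
\[
\frac{(\Pi;q)_n}{(1-q)^n}\,\prod_{j=1}^m(1+w_j)^n\;\cL_A(X^n)=F_n(w_1,\dots,w_m;q).
\]
\end{theorem}

\begin{theorem}\label{schur}
For all $n\geq0$ and $m\geq1$,
\[
F_n(w_1,\dots,w_m;q)=\sum_T q^{\ev(T)}\,s_{\lambda(T)}(w_1,\dots,w_m),
\]
where $s_\lambda$ is a Schur polynomial and $T$ ranges over the lattice tableaux of size $n$ on $m$
letters.
\end{theorem}

Theorem \ref{main} also covers an odd number of letters. Indeed, if $m$ is even, then an entry $m$
lies at the bottom of its column and has weight $q+w_m$. Since $A_m=0$ means $w_m=-q$, setting
$A_m=0$ removes the last letter:
\begin{equation}\label{odd}
F_n(w_1,\dots,w_{m-1},-q;q)=F_n(w_1,\dots,w_{m-1};q).
\end{equation}

Another tableau formula for the Askey--Wilson moments is known, by the staircase tableaux of
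\cite{CoWi11,CSSW12}. It is positive in the rates of the exclusion process, which split the four
parameters into two pairs, each with a non-positive product. Our weights treat all parameters alike,
and $w_j\ge0$ corresponds to the different range $q\le A_j<1$. Kim and Stanton \cite{KiSt14} found
symmetric formulas that involve signs, and Cho \cite{Cho26} recently proved their positivity
conjecture for the family $A_2=-A_1$, $A_4=-A_3$.

The closest precursor of our tableaux is the lattice path model of Gessel and Viennot \cite{GeVi89}
for the Faulhaber coefficients, together with its $q$-analogue by Guo, Rubey and Zeng \cite{GRZ06}.
In fact $F_n(0,0,0,0;q)$ is the polynomial $P_{n+2,n}(q)$ of \cite{GRZ06}, and at this point our
paths coincide with theirs. What is new here is the presence of the free parameters $w_j$, which enter
in the manner of factorial Schur functions, and the resulting formula for the moments.

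The rest of the paper has three parts. Section \ref{sec:paths} expresses $F_n$ as a matrix product,
gives the involutions, and proves Theorem \ref{schur}. Section \ref{sec:orth} proves Theorem
\ref{main}. Section \ref{sec:gen} returns to Genocchi numbers, and contains a common generalization
of the two theorems of \cite[Section 4]{CJW11}.

\section{Lattice paths and symmetry}\label{sec:paths}

\subsection{Tableaux and matrix products}

Let $x_y=1$ if $y$ is odd and $x_y=q$ if $y$ is even. Define a basis $\psi_1,\psi_2,\dots$ of the
polynomials in $v$ by $\psi_1=1$ and
\begin{equation}\label{step}
v\,\psi_y=\psi_{y+1}+x_y\psi_y .
\end{equation}
With $\delta=(v-1)(v-q)$, this means $\psi_{2j+1}=\delta^j$ and $\psi_{2j+2}=(v-1)\delta^j$. We write
$[\psi_y]f$ for the coefficient of $\psi_y$ in $f$, and we put $P(v)=\prod_{j=1}^m(v+w_j)$.

Polynomials in $v_1,\dots,v_n$ have the basis $\psi_\y=\psi_{y_1}(v_1)\cdots\psi_{y_n}(v_n)$. Let
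$\Alt f$ be the signed sum of the $n!$ polynomials obtained from $f$ by permuting the variables. We
define:
\begin{itemize}
\item the vector $\ket V=\prod_{k=1}^n v_k^{k-1}\psi_{2(n-k)+1}(v_k)$;
\item the operator $M(w)$ of multiplication by $\prod_{k=1}^n(v_k+w)$;
\item the linear form $\bra W$ which sends $f$ to the coefficient of $\psi_{\mathbf e}$ in $\Alt f$,
where $e_k=m+2(n-k)$.
\end{itemize}

\begin{proposition}\label{det}
We have
\[
F_n(w_1,\dots,w_m;q)=\det_{1\le i,k\le n}\Big([\psi_{m+2(n-i)}]\,v^{k-1}P(v)\,\psi_{2(n-k)+1}\Big)
=\bra W M(w_m)\cdots M(w_1)\ket V .
\]
\end{proposition}

\begin{proof}
We encode the column of length $k$ by a particle, which is born at time $1-k$ at height $2(n-k)+1$.
At each time $t=2-k,\dots,m$, it stays where it is if $t$ appears in the column, and otherwise it
moves up by one. A move has weight $1$, and a stay at height $y$ has weight $x_y+w_t$.

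If the column has $\kappa_k(t)$ entries at most $t$, then the height after time $t$ is
\[
y_k(t)=2n-k+t-\kappa_k(t).
\]
We draw three conclusions.
\begin{itemize}
\item The final height is $e_k$.
\item An entry $t$ with $d$ cells below it is a stay at height $2(n-k)+t+d$. So the weight of the
path is the weight of the column.
\item The rows are weakly increasing if and only if $\kappa_k(t)\le\kappa_{k+1}(t)$ for all $k$ and
$t$. This is automatic for $t<1-k$, and otherwise it says that $y_k(t)>y_{k+1}(t)$.
\end{itemize}
Thus $F_n$ counts the families of non-intersecting paths in which particle $k$ ends at height $e_k$.

At time $1-k$, a particle $k'>k$ has height at most $2n-k'+1-k$, so it lies below the point where
particle $k$ is born. Particles cannot change order without meeting. Hence non-intersecting paths
cannot connect the endpoints in any other way, and the Lindstr\"om--Gessel--Viennot lemma
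\cite{GeVi89} applies. By \eqref{step}, the step at time $t$ is multiplication by $v+w_t$. Therefore
the $(i,k)$ entry of the determinant is the total weight of the paths of particle $k$ that end at
height $e_i$. This proves the first equality. The second holds because
$\Alt\prod_kg_k(v_k)=\det(g_k(v_i))$ for any polynomials $g_1,\dots,g_n$.
\end{proof}

The operators $M(w)$ commute, so $F_n$ is symmetric in $w_1,\dots,w_m$.

\subsection{An involution on marked tableaux}

The symmetry can also be seen directly, by adapting the involutions of Bender and Knuth
\cite{BeKn72}.

\begin{proposition}\label{bk}
For $1\le t<m$, there is an explicit involution on marked Genocchi tableaux which exchanges
$\lambda_t$ and $\lambda_{t+1}$, and which preserves $\ev$ and the other $\lambda_j$.
\end{proposition}

\begin{proof}
If a column contains both $t$ and $t+1$, these two cells have the same parity, and we exchange their
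states (marked or unmarked). The remaining entries equal to $t$ or $t+1$ are called free. In each row
they form a block of consecutive cells, with the $t$'s first. As in \cite{BeKn72}, the block may be
refilled with any weakly increasing word in $t$ and $t+1$, and its cells remain free. The lower bounds
on the entries do not interfere, since $t\ge1$.

In each block, insert a bar between the $t$'s and the $(t+1)$'s. One step to the right in a staircase
lowers the number of cells below by one. So the parity of a cell depends only on its position in the
barred word. Now ignore the positions of the unmarked entries. The other positions hold, in order, $i$
marked $t$'s, the bar, and $j$ marked $(t+1)$'s. Refill them with $j$ marked $t$'s, the bar, and $i$
marked $(t+1)$'s. Give each unmarked entry the value $t$ or $t+1$ according to its side of the bar, and
erase the bar. For example, with marked entries underlined,
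\[
\underline1\;1\;\underline1\;|\;2\quad\longleftrightarrow\quad|\;2\;\underline2\;\underline2\;2 .
\]
This is an involution. The unmarked entries keep their positions in the barred word, so $\ev$ is
preserved.
\end{proof}

\subsection{Tableaux and Schur polynomials}

Theorem \ref{schur} is close in spirit to the rule of Molev and Sagan \cite{MoSa99} for factorial
Schur functions. The cancellation used below comes from Stembridge's proof of the
Littlewood--Richardson rule \cite{Ste02}.

\begin{proof}[Proof of Theorem \ref{schur}]
The dual Cauchy identity \cite[I.4, Example 5]{Mac95} reads
\[
\prod_{j=1}^m\prod_{k=1}^n(v_k+w_j)=\sum_{\lambda\subseteq(n^m)}s_\lambda(w)\,s_{\hat\lambda}(v),
\]
where $\hat\lambda$ has columns of lengths $n-\lambda_m,\dots,n-\lambda_1$. By Proposition \ref{det},
the coefficient of $s_\lambda(w)$ in $F_n$ is $\bra W s_{\hat\lambda}(v)\ket V$.

The argument of Proposition \ref{det}, stopped at time $0$, gives
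$\Alt\ket V=\sum_\y c_\y\Alt\psi_\y$. Here $\y$ is strictly decreasing, and $c_\y$ is the total weight
of the non-intersecting families which reach the heights $\y$ at time $0$. Multiplication by a
symmetric polynomial commutes with $\Alt$. So our coefficient is
$\sum_\y c_\y\bra W s_{\hat\lambda}(v)\psi_\y$.

Write $s_{\hat\lambda}(v)$ as a sum over semistandard tableaux $U$ with entries in $\{1,\dots,n\}$.
Call the columns $U_1,\dots,U_m$ from right to left, so that $|U_t|=n-\lambda_t$. We multiply
$\psi_\y$ by $\prod_{k\in U_t}v_k$ for $t=1,\dots,m$ in turn, and expand with \eqref{step}. Each term
is a history of the particles. At time $t$, a particle in $U_t$ either moves up, or stays with weight
$x_y$. A particle outside $U_t$ stays with weight $1$.

We claim that the histories in which two particles meet contribute zero. Group them according to the
first time $t$ of a meeting, the columns $U_1,\dots,U_t$, and the steps made up to time $t$. In a
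given group, the heights $\y'$ after time $t$ satisfy $y'_k=y'_{k+1}$ for some $k$. Particle $k+1$ has
just moved, so $k+1\in U_t$. The group contributes a multiple of $\bra W g\,\psi_{\y'}$, where $g$ is
the generating function of the tableaux $U'$ that can fill the columns to the left of $U_t$.

Apply the Bender--Knuth involution for $k$ and $k+1$ to $U'$. The result could fail to fit next to
$U_t$ only if an entry $k$, whose right neighbour is a $k$ in $U_t$, were changed to $k+1$. But this
neighbour has $k+1$ below it, which forces our entry $k$ to have $k+1$ below it too. Such an entry is
never changed. Hence $g\,\psi_{\y'}$ is symmetric in $v_k$ and $v_{k+1}$, and $\Alt$ sends it to zero.
This proves the claim.

A history without meetings contributes its weight if it ends at the heights $\mathbf e$, and zero
otherwise. Append it to a family counted by $c_\y$, and mark the entry $t$ in the column of length $k$
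whenever $k\notin U_t$. We obtain a marked Genocchi tableau $T$ with $\lambda(T)=\lambda$, counted with
weight $q^{\ev(T)}$. Finally, $U$ is semistandard if and only if
$|U_{t+1}\cap\{1,\dots,p\}|\ge|U_t\cap\{1,\dots,p\}|$ for all $t$ and $p$. This says exactly that $T$
is a lattice tableau.
\end{proof}

\begin{remark}
The variables $w_j$ cannot be improved by a common shift. We have
\[
F_1=w_1+\dots+w_m+\lceil m/2\rceil+\lfloor m/2\rfloor q .
\]
So for $m\ge2$, replacing every $w_j$ with $w_j-\rho$ creates a negative coefficient, for any non-zero
$\rho\in\mathbb N[q]$. The case $\rho=1$ accounts for the negative term in $G_1$.
\end{remark}

\section{Orthogonal polynomials}\label{sec:orth}

In this section $m=2r+2$, $h=1-q$ and $\zeta(u)=u+u^{-1}$. Let $A^{(i)}$ be the list $A$ with $A_i$
replaced by $qA_i$.

\subsection{Averages of products}

Multiplying the integrand of Theorem \ref{gus} by $\prod_k(1-A_iz_k)(1-A_i/z_k)$ changes $A$ into
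$A^{(i)}$. Also $(1-A_iz)(1-A_i/z)=A_i(\zeta(A_i)-\zeta(z))$. Comparing the two normalizations, we get
for $A_i\ne0$ and any Laurent polynomial $f$,
\begin{equation}\label{shift}
(1-\Pi)\,\cL_A\Big(f\prod_{k=1}^r\big(\zeta(A_i)-\zeta(z_k)\big)\Big)
=A_i^{-r}\prod_{j\ne i}(1-A_iA_j)\;\cL_{A^{(i)}}(f).
\end{equation}

Let $\phi(u)=u^{-r-1}\prod_{j=1}^m(1-A_ju)$ and $\theta(u)=(1-u)(1-qu)/u$. The exponents in
$\phi\,\theta^{k-1}$ lie between $-(r+k)$ and $r+k$. So there is a polynomial $p_k$ of degree at most
$r+k-1$ with
\[
p_k(\zeta(u))=\frac{\phi(u)\theta(u)^{k-1}-\phi(1/u)\theta(1/u)^{k-1}}{u^{-1}-u}.
\]

The next statement exchanges an $r$-fold integral for an $n$-fold sum. Identities of this kind are
known in much greater generality, see Rains \cite{Rai10}. We give a direct proof of the one we need.

\begin{proposition}\label{avg}
With $\zeta_l=\zeta(u_l)$, we have
\begin{equation}\label{avgeq}
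(\Pi;q)_n\,\cL_A\Big(\prod_{l=1}^n\prod_{k=1}^r\big(\zeta_l-\zeta(z_k)\big)\Big)
=\frac{\det_{1\le l,k\le n}\big(p_k(\zeta_l)\big)}{\prod_{l<l'}(\zeta_{l'}-\zeta_l)}.
\end{equation}
\end{proposition}

\begin{proof}
Note that $\zeta(1/u)=\zeta(u)$ and
\[
\frac{\theta(u')-\theta(u)}{\zeta(u')-\zeta(u)}=\frac{1-quu'}{1-uu'} .
\]
Split each row of the determinant into its two terms, and evaluate the resulting Vandermonde
determinants in $\theta$. The right-hand side of \eqref{avgeq} becomes
\begin{equation}\label{signs}
\sum_{\epsilon\in\{\pm1\}^n}\ \prod_{l=1}^n\frac{\phi(u_l^{\epsilon_l})}{u_l^{-\epsilon_l}-u_l^{\epsilon_l}}
\ \prod_{l<l'}\frac{1-qu_l^{\epsilon_l}u_{l'}^{\epsilon_{l'}}}{1-u_l^{\epsilon_l}u_{l'}^{\epsilon_{l'}}}.
\end{equation}

We use induction on $n$, the case $n=0$ being trivial. By continuity we may assume that the $A_j$ are
distinct and non-zero, and that $u_1,\dots,u_{n-1}$ are generic. Both sides of \eqref{avgeq} are
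polynomials in $\zeta_n$ of degree at most $r$. The $m>r$ numbers $\zeta(A_i)$ are distinct, so it is
enough to compare the two sides at $u_n=A_i$.

Since $\phi(1/A_i)=0$, only the terms of \eqref{signs} with $\epsilon_n=1$ survive. In these terms the
factor $(1-qA_iu)/(1-A_iu)$ turns each $\phi(u)$ into the corresponding function for $A^{(i)}$. So
\eqref{signs} equals the same sum for $n-1$ and $A^{(i)}$, multiplied by
\[
\frac{\phi(A_i)}{A_i^{-1}-A_i}=A_i^{-r}\prod_{j\ne i}(1-A_iA_j).
\]
By \eqref{shift} and $(\Pi;q)_n=(1-\Pi)(q\Pi;q)_{n-1}$, the left-hand side of \eqref{avgeq} reduces in
the same way.
\end{proof}

\subsection{Moments and tableaux}

\begin{proof}[Proof of Theorem \ref{main}]
Let all $\zeta_l$ tend to $2$ in \eqref{avgeq}. This gives
\begin{equation}\label{confl}
(\Pi;q)_n\,h^{2rn}\,\cL_A(X^n)=\det_{1\le i,k\le n}\big([(\zeta-2)^{i-1}]\,p_k(\zeta)\big).
\end{equation}
To compute the entries, substitute $u=(v-1)/(v-q)$. The involution $u\mapsto1/u$ becomes
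$v\mapsto\bar v=1+q-v$, which fixes $\delta=(v-1)(v-q)$. From $A_j=(w_j+q)/(w_j+1)$ we get
\[
1-u=\frac h{v-q},\qquad 1-qu=\frac{hv}{v-q},\qquad 1-A_ju=\frac{h\,(v+w_j)}{(1+w_j)(v-q)} .
\]
With $\omega=\prod_j(1+w_j)$, it follows that
\[
\zeta-2=\frac{h^2}\delta,\qquad \theta=\frac{h^2v}\delta,\qquad
\phi=\frac{h^mP(v)}{\omega\,\delta^{r+1}},\qquad u^{-1}-u=\frac{h\,(v-\bar v)}\delta .
\]
Let $\partial f=(f(v)-f(\bar v))/(v-\bar v)$. Then $\partial\psi_{2j+1}=0$ and
$\partial\psi_{2j+2}=\delta^j$, so
\[
p_k=\frac{h^{m+2k-3}}\omega\,\delta^{1-r-k}\,\partial\big(v^{k-1}P\big)
=\frac{h^{m+2k-3}}\omega\sum_{j\ge0}\delta^{1-r-k+j}\,[\psi_{2j+2}]\,v^{k-1}P .
\]
The power $(\zeta-2)^{i-1}$ comes from $j=r+k-i$. Multiplication by $\psi_{2(n-k)+1}=\delta^{n-k}$
raises the index of each $\psi_y$ by $2(n-k)$. Therefore
\[
[(\zeta-2)^{i-1}]\,p_k=\frac{h^{m-1+2(k-i)}}\omega\,[\psi_{m+2(n-i)}]\,v^{k-1}P(v)\,\psi_{2(n-k)+1},
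\]
where both sides vanish if $r+k-i<0$. The factors $h^{2(k-i)}$ cancel in the determinant. By
Proposition \ref{det}, the right-hand side of \eqref{confl} is $h^{(2r+1)n}\omega^{-n}F_n$, and the
theorem follows.
\end{proof}

\section{Genocchi numbers}\label{sec:gen}

We now take $r=1$ and write $(A_1,A_2,A_3,A_4)=(1-ha,1-hb,1-hc,1-hd)$. Then $1+w_1=1/a$, and so on.
Theorem \ref{main} says that $h^{-n}(\Pi;q)_n\,\cL_A(X^n)$ is equal to
\[
N_n(a,b,c,d;q)=(abcd)^n\,F_n\big(\tfrac1a-1,\tfrac1b-1,\tfrac1c-1,\tfrac1d-1;q\big).
\]
This is a polynomial, because a letter occurs at most $n$ times in a tableau. We have
\[
\zeta(A_1)-\zeta(z)=h^2(a^2/A_1+X),\qquad 1-A_1A_2=h(a+A_1b),\qquad qA_1=1-h(1+qa).
\]
So \eqref{shift} with $f=X^n$ becomes the polynomial identity
\begin{equation}\label{rec4}
A_1N_{n+1}(a)=(a+A_1b)(a+A_1c)(a+A_1d)\,N_n(1+qa)-a^2\,\frac{1-q^n\Pi}{1-q}\,N_n(a),
\end{equation}
where only the first argument is shown.

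When $A_4=0$, the functional $\cL_A$ is that of the continuous dual $q$-Hahn polynomials
\cite{KoSw98}, and we define $G_n(a,b,c;q)=\cL_A(X^n)$. After the change $z\mapsto-z$, this is the
polynomial written $g_n(\tilde a,\tilde b,\tilde c,q)(1-q)^{-2n}$ in \cite{CJW11}. Here $d=1/h$ and
$N_n=h^{-n}G_n$, so \eqref{rec4} gives
\begin{equation}\label{rec3}
A_1G_{n+1}(a)=(a+A_1b)(a+A_1c)\,G_n(1+qa)-a^2G_n(a).
\end{equation}
At $q=1$ this is \eqref{df}, so $G_n(a,b,c;1)=f_{n+1}(a,b,c)$. The substitution $a\mapsto1+qa$ already
appears in the $q$-Gandhi polynomials of Han and Zeng \cite{HaZe99}.

An \emph{alternative tableau} \cite{Vie08} is a partial filling of a Young diagram with $\alpha$'s and
$\beta$'s, in which all cells above an $\alpha$ and all cells to the left of a $\beta$ are empty. A
column is \emph{free} if it has no $\alpha$, and a row is free if it has no $\beta$. An empty cell is
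free if there is no $\alpha$ below it and no $\beta$ to its right.

\begin{theorem}\label{three}
For all $a,b,c,q$, we have
\[
G_n(a,b,c;q)=(abc)^n\,F_n\big(\tfrac1a-1,\tfrac1b-1,\tfrac1c-1;q\big).
\]
This polynomial is also the generating function of the alternative tableaux of shape
$(n,n-1,\dots,1)$, with the weights:
\begin{itemize}
\item $a$ for each free column, and $b$ for each free row,
\item $c$ for each non-empty corner, and $1-c+qc$ for each empty corner,
\item $q$ for each free empty cell which is not a corner.
\end{itemize}
\end{theorem}

The first theorem of \cite[Section 4]{CJW11} is the case $q=1$. The second is the case $c=1$, up to
the symmetry of $G_n$ and the usual bijection with permutation tableaux.

\begin{proof}
The first formula follows from Theorem \ref{main} and \eqref{odd}.

For the second we use the Matrix Ansatz, as in \cite{CJW11}. Encode a diagram by its southeast border,
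read from the northeast, with a letter $D$ for each row and $E$ for each column. For a word $Y$, let
$\langle Y\rangle_a$ count the alternative tableaux of shape $Y$, with weights $a$, $b$ and $q$ for
free columns, free rows and free empty cells. Extend this linearly. By \cite{CoWi07,Vie08}, the form
respects the relation $DE=qED+D+E$, whose three terms correspond to a corner that is empty, contains
$\alpha$, or contains $\beta$. It is determined by this relation together with
\[
\langle1\rangle_a=1,\qquad\langle EY\rangle_a=a\langle Y\rangle_a,\qquad
\langle YD\rangle_a=b\langle Y\rangle_a .
\]
The staircase is the word $(DE)^n$. So the generating function in the theorem is
$\langle K^n\rangle_a$, where
\[
K=(1-hc)\,ED+c\,(D+E).
\]

Let $a^+=1+qa$, so that $a^+-a=A_1$, and let $\tau=a/A_1$. Then $a(1+\tau)=a^+\tau$, and hence
\[
\langle(D+\tau)EY\rangle_a=\big\langle\big(a^+D+a(1+\tau)\big)Y\big\rangle_a
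=a^+\langle(D+\tau)Y\rangle_a .
\]
Thus the form $Y\mapsto\langle(D+\tau)Y\rangle_a$ obeys the rules that determine
$\langle\cdot\rangle_{a^+}$, except that its value at $1$ is $b+\tau$. This shows that
\[
\langle DY\rangle_a=(b+\tau)\langle Y\rangle_{a^+}-\tau\langle Y\rangle_a .
\]
Since $(1-hc)a+c=a+A_1c$, we obtain
\[
\langle KY\rangle_a=(a+A_1c)\langle DY\rangle_a+ac\,\langle Y\rangle_a
=\frac{(a+A_1b)(a+A_1c)\langle Y\rangle_{a^+}-a^2\langle Y\rangle_a}{A_1}.
\]
Taking $Y=K^n$, we see that $\langle K^n\rangle_a$ satisfies \eqref{rec3}. It equals $1$ for $n=0$, so
it is $G_n$.
\end{proof}

At $q=1$ the parities and the marks are no longer needed. For a Genocchi tableau $T$, let $\nu_t(T)$
be the number of columns which do not contain $t$. Let $\mu_n$ be the $n$th moment of the Wilson
polynomials with parameters $a,b,c,d$. It is given by $\mu_0=1$ and, see \cite[Section 2]{GeZe21},
\begin{equation}\label{wilson}
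\mu_{n+1}(a)=\frac{(a+b)(a+c)(a+d)}{a+b+c+d}\,\mu_n(a+1)-a^2\mu_n(a).
\end{equation}

\begin{theorem}\label{classical}
We have
\[
f_{n+1}(a,b,c)=\sum_T a^{\nu_1(T)}b^{\nu_2(T)}c^{\nu_3(T)},\qquad
\mu_n\prod_{j=0}^{n-1}(a+b+c+d+j)=\sum_T a^{\nu_1(T)}b^{\nu_2(T)}c^{\nu_3(T)}d^{\nu_4(T)},
\]
where $T$ ranges over the Genocchi tableaux of size $n$ on three and four letters respectively. Both
polynomials are Schur positive, and their symmetry is realized by the ordinary Bender--Knuth
involutions on the positive entries.
\end{theorem}

\begin{proof}
At $q=1$, the weight of a tableau is $\prod_{t\ge1}(1+w_t)^{n-\nu_t(T)}$. So the two sums are $G_n$
and $N_n$ at $q=1$. The first is $f_{n+1}$. For the second, $(1-q^n\Pi)/(1-q)$ takes the value
$a+b+c+d+n$ at $q=1$, and we compare \eqref{rec4} with \eqref{wilson}.

Now fix the entries that are at most $0$. The positive entries form an arbitrary semistandard tableau
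of the remaining skew shape, since the lower bounds never exceed $1$. Thus the Bender--Knuth
involutions apply. Moreover each sum is $(a_1\cdots a_m)^n$ times a sum of skew Schur polynomials in
$a_1^{-1},\dots,a_m^{-1}$, where the $a_j$ are the parameters. These are non-negative combinations of
polynomials $s_\lambda$ with $\lambda\subseteq(n^m)$. To conclude, note that
$(a_1\cdots a_m)^ns_\lambda(a_1^{-1},\dots,a_m^{-1})$ is the Schur polynomial in $a_1,\dots,a_m$ of the
complement of $\lambda$ in $(n^m)$.
\end{proof}

For example, take $n=2$ and three letters. There are $9$ tableaux whose top left entry is $0$, and $8$
with only positive entries. They give
\[
f_3=(ab+bc+ca)^2+(a+b)(b+c)(c+a).
\]

\begin{remark}
For three letters, the alternative tableaux of Theorem \ref{three} show that $F_n$ has non-negative
coefficients even as a polynomial in $q$, $1+w_1$, $q+w_2$ and $1+w_3$. This is sharper than
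positivity in the $w_j$, but it breaks the symmetry. We have not proved the analogous statement for
$m\ge4$, with the variables $1+w_j$ for odd $j$ and $q+w_j$ for even $j$. It would also be interesting
to have a bijection between the two kinds of tableaux in Theorem \ref{three}.
\end{remark}

\begin{thebibliography}{CSSW12}

\bibitem[BeKn72]{BeKn72}
E.A. Bender, D.E. Knuth, Enumeration of plane partitions, J. Combin. Theory Ser. A 13 (1972) 40--54.

\bibitem[Cho26]{Cho26}
Y. Cho, Positivity and multivariate extensions of two-parameter Askey--Wilson moments,
arXiv:2611.30684.

\bibitem[CJW11]{CJW11}
S. Corteel, M. Josuat-Verg\`es, L.K. Williams, The Matrix Ansatz, orthogonal polynomials, and
permutations, Adv. in Appl. Math. 46 (2011) 209--225, arXiv:1005.2696.

\bibitem[CSSW12]{CSSW12}
S. Corteel, R. Stanley, D. Stanton, L. Williams, Formulae for Askey--Wilson moments and enumeration of
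staircase tableaux, Trans. Amer. Math. Soc. 364 (2012) 6009--6037.

\bibitem[CoWi07]{CoWi07}
S. Corteel, L.K. Williams, Tableaux combinatorics for the asymmetric exclusion process, Adv. in Appl.
Math. 39 (2007) 293--310.

\bibitem[CoWi11]{CoWi11}
S. Corteel, L.K. Williams, Tableaux combinatorics for the asymmetric exclusion process and
Askey--Wilson polynomials, Duke Math. J. 159 (2011) 385--415.

\bibitem[DuFo76]{DuFo76}
D. Dumont, D. Foata, Une propri\'et\'e de sym\'etrie des nombres de Genocchi, Bull. Soc. Math. France
104 (1976) 433--451.

\bibitem[GeVi89]{GeVi89}
I.M. Gessel, X.G. Viennot, Determinants, paths, and plane partitions, preprint, 1989.

\bibitem[GeZe21]{GeZe21}
I.M. Gessel, J. Zeng, Moments of orthogonal polynomials and exponential generating functions,
arXiv:2107.00255.

\bibitem[GRZ06]{GRZ06}
V.J.W. Guo, M. Rubey, J. Zeng, Combinatorial interpretations of the $q$-Faulhaber and $q$-Sali\'e
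coefficients, J. Combin. Theory Ser. A 113 (2006) 1501--1515.

\bibitem[Gus94]{Gus94}
R.A. Gustafson, Some $q$-beta and Mellin--Barnes integrals on compact Lie groups and Lie algebras,
Trans. Amer. Math. Soc. 341 (1994) 69--119.

\bibitem[HaZe99]{HaZe99}
G.-N. Han, J. Zeng, $q$-Polyn\^omes de Gandhi et statistique de Denert, Discrete Math. 205 (1999)
119--143.

\bibitem[Jos10]{Jos10}
M. Josuat-Verg\`es, Generalized Dumont--Foata polynomials and alternative tableaux, S\'em. Lothar.
Combin. 64 (2010) Article B64b.

\bibitem[KiSt14]{KiSt14}
J.S. Kim, D. Stanton, Moments of Askey--Wilson polynomials, J. Combin. Theory Ser. A 125 (2014)
113--145.

\bibitem[KoSw98]{KoSw98}
R. Koekoek, R.F. Swarttouw, The Askey-scheme of hypergeometric orthogonal polynomials and its
$q$-analogue, Delft University of Technology, Report 98--17 (1998).

\bibitem[Mac95]{Mac95}
I.G. Macdonald, Symmetric functions and Hall polynomials, second edition, Oxford University Press,
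1995.

\bibitem[MoSa99]{MoSa99}
A.I. Molev, B.E. Sagan, A Littlewood--Richardson rule for factorial Schur functions, Trans. Amer.
Math. Soc. 351 (1999) 4429--4443.

\bibitem[Rai10]{Rai10}
E.M. Rains, Transformations of elliptic hypergeometric integrals, Ann. of Math. 171 (2010) 169--243.

\bibitem[Ste02]{Ste02}
J.R. Stembridge, A concise proof of the Littlewood--Richardson rule, Electron. J. Combin. 9 (2002) N5.

\bibitem[Vie81]{Vie81}
X.G. Viennot, Interpr\'etations combinatoires des nombres d'Euler et de Genocchi, S\'eminaire de
th\'eorie des nombres, Universit\'e Bordeaux I, 1981.

\bibitem[Vie08]{Vie08}
X.G. Viennot, Alternative tableaux, permutations and partially asymmetric exclusion process, talk at
the Isaac Newton Institute, April 2008.

\bibitem[Zen96]{Zen96}
J. Zeng, Sur quelques propri\'et\'es de sym\'etrie des nombres de Genocchi, Discrete Math. 153 (1996)
319--333.

\end{thebibliography}
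\end{document}
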